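\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of the convergence of the transfer current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kassel and Wu says that, on weighted graphs approximating a
domain of $\R^d$ ($d\ge2$), the rescaled transfer current tends to the mixed
second derivative of Green's function. We give a short proof, based on the
maximum principle, which treats wired and free boundary conditions together.

It rests on the observation that a discrete harmonic function is locally, up
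to an affine change of its values, an average of Green's functions with
distant poles. Neither the approximate mean value property nor the
approximation of segments by paths, both assumed in the original statement,
is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\G$ be a finite connected graph whose edges carry conductances $c(e)>0$.
Send a unit of current through $\G$ from one end of a directed edge $e$ to the
other. The amount which crosses a second edge $e'$ is the transfer current
$T(e,e')$. It equals $c(e')$ times the increment of Green's function along $e$
in one variable and along $e'$ in the other. Burton and Pemantle~\cite{BP}
showed that the principal minors of $T$ are the edge probabilities of the
random spanning tree, so the behavior of $T$ at large distance governs the
correlations of that model.

Suppose now that a domain $D\subset\R^d$ is approximated by pieces of an
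infinite graph, shrunk by a factor~$n$. The main theorem of Kassel and
Wu~\cite[Theorem~1]{KW} states that $n^dT(e,e')/c(e')$ converges to the mixed
second derivative of Green's function of~$D$. Its hypotheses are an expansion
(A1) of Green's function $G_0$ of the infinite graph, an invariance
principle~(A2), an approximate mean value property, and the approximation of
segments by paths. The theorem is the analytic input to their results on
correlations and pattern fields of trees and sandpiles, and it is used
in~\cite{CHRR} for the squared gradient of the free field. We prove it here
from (A1) and (A2) (see Theorem~\ref{main}), and we allow the two edges to
approach each other at any scale larger than the mesh. We do not return to the
applications, or to the separate statement of~\cite{KW} on boundary points.

The argument of~\cite{KW} is modeled on the work of Chelkak and
Smirnov~\cite{CS} on isoradial graphs, whose gradient estimates go back to
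Duffin~\cite{Duf} and B\"ucking~\cite{Bu}. It bounds discrete gradients by the
mean value property, extracts a limit of these gradients, and identifies it by
summing along paths. This is then applied, once in each variable, to the
difference $G-G_0$ between Green's functions of the finite and infinite
graphs. Three steps need more than is written there. The remainder in (A1) has
the same order as $T$ itself, so (A1) cannot simply be differenced twice. A
bound on the gradients does not by itself give a uniformly convergent
subsequence. Lastly, in the free case $G-G_0$ has no prescribed boundary values
to which (A2) could be applied (the appendix of~\cite{KW} handles isoradial
graphs by planar duality).

Several related results are known in the plane. D\"urre~\cite{Du} treated the
wired square lattice. Elvidge and J\'arai~\cite{EJ} expand the wired transfer
current between adjacent edges, with a rate, on periodic graphs with rotational
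symmetry; they use one more term in the expansion of~$G_0$. Basok, Chelkak,
Laslier and Russkikh~\cite{BCLR} obtain convergence of the gradient of the
Dirichlet Green function on very irregular planar graphs, through the
regularity theory of t-embeddings. Ganguly and Peres~\cite{GP} use heat kernel
estimates to prove convergence of smoothed Neumann Green functions on the
square lattice.

Our proof requires no regularity theory on the graph. Taking the minimum of a
discrete harmonic function and of $G_0$ exhibits the former as an average of
Green's functions with distant poles. By (A1), it is therefore within
$O(n^{-2})$ of a true harmonic function (Proposition~\ref{smooth}). This error
is negligible compared with the mesh~$1/n$, so convergence of discrete harmonic
functions brings convergence of their increments with it. We apply this to the
potential of the unit current, a function of one variable only. The maximum
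principle bounds this potential whatever the boundary condition, and (A2)
identifies its limit (Proposition~\ref{dipole}).

The tools are classical. Gluing by a minimum is the usual way to extend a
superharmonic function~\cite{AG}. Writing a harmonic function as the potential
of a positive measure (balayage) is how Harnack's inequality is deduced from
bounds on Green's function by Grigor'yan and Telcs~\cite[Section~10]{GT}, see
also~\cite{AGR}. This is the closest precedent for Proposition~\ref{smooth},
where we insert an expansion in place of two-sided bounds. Borrowing regularity
from the limiting equation is an idea familiar from homogenization~\cite{AL},
and our bound on the potential is in the spirit of Schwarz's alternating
method.

Section~\ref{dha} fixes the notation. Section~\ref{sl} gives the assumptions,
the theorem and its proof. Section~\ref{q} lists two questions.

\section{Discrete harmonic functions}\label{dha}

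On a connected weighted graph, we write $df(xy)=f(y)-f(x)$ for the increment of
a function along a directed edge, and
\[
\Delta f(x)=\sum_{y\sim x}c(xy)\bigl(f(x)-f(y)\bigr)\,.
\]
We call $f$ harmonic at $x$ if $\Delta f(x)=0$, and superharmonic at $x$ if
$\Delta f(x)\ge0$. The maximum principle says that a function which is
superharmonic on a finite proper set of vertices is bounded below there by its
minimum over the outer neighbors of that set. If $f$ has finite support, then
$\sum k\,\Delta f=\sum f\,\Delta k$ for every function~$k$, and in particular
$\sum\Delta f=0$. We let $\osc(f;A)$ be the maximum minus the minimum of $f$
over the vertices lying in~$A$.

Consider a finite graph with a set $\partial V$ of boundary vertices. In the
\emph{wired} case $\partial V\neq\emptyset$, Green's function $G(\cdot,y)$
vanishes on $\partial V$ and has Laplacian $\delta_y$ elsewhere. In the
\emph{free} case $\partial V=\emptyset$, the kernel $G$ inverts $\Delta$ on
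functions of mean zero. In both cases,
\begin{equation}\label{T}
T(xy,uv)=c(uv)\bigl(G(y,v)-G(y,u)-G(x,v)+G(x,u)\bigr)\,.
\end{equation}

\section{Scaling limits}\label{sl}

\subsection{Approximations of domains}

Let $d\ge2$. All balls $B(o,r)$ are Euclidean. Let $g(x,y)=\gamma(|x-y|)$ be
the fundamental solution of $-\sum\partial_i^2$ on~$\R^d$. The function
$\gamma(t)$ is strictly decreasing: it is $-\frac1{2\pi}\log t$ for $d=2$, and
a positive multiple of $t^{2-d}$ otherwise.

Let $\G_\infty$ be an infinite connected weighted graph in $\R^d$, with
finitely many vertices in each ball. Its dilate $\G_\infty/n$ has the same
weights. We take this dilate to have mesh of order $1/n$, in the sense that,
for a constant $\ell$, its edges have length at most $\ell/n$ and every point
is within $\ell/n$ of a vertex.\footnote{This is tacit in~\cite{KW}, where
graph balls of radius $nr$ are treated as Euclidean balls of radius of
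order~$r$. We assume no bound on degrees or conductances.}

\begin{enumerate}
\item[(A1)] The graph $\G_\infty$ has a symmetric Green's function $G_0$, with
$\Delta G_0(\cdot,y)=\delta_y$, such that $G_0(x,y)=g(x,y)+O(|x-y|^{-d})$ for
$x\ne y$.
\end{enumerate}

For real $n>0$, define $g_n(x,y)=n^{d-2}G_0(nx,ny)$ on $\G_\infty/n$, adding
$\frac1{2\pi}\log n$ if $d=2$. Then (A1) reads
\begin{equation}\label{gn}
\Delta g_n(\cdot,y)=n^{d-2}\delta_y\,,\qquad
g_n(x,y)=g(x,y)+O\bigl(n^{-2}|x-y|^{-d}\bigr)\,.
\end{equation}

Let $D\subset\R^d$ be a bounded connected open set with smooth boundary
(Remark~\ref{unbounded} covers unbounded domains and infinite graphs). Let
$\G_n$ be finite connected weighted graphs, with vertex sets $V_n$, which are
all wired or all free. We suppose that they exhaust $D$: on each compact subset
of $D$ and for $n$ large, $\G_n$ has no boundary vertex, and it has the same
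vertices and incident weighted edges as $\G_\infty/n$. Let $W$ be Brownian
motion in $D$, stopped on $\partial D$ in the wired case and normally reflected
in the free case.

\begin{enumerate}
\item[(A2)] If $x_n\to x\in D$, the random walk on $\G_n$ started at $x_n$ and
stopped on $\partial V_n$ converges in law, for the supremum norm, to $W$
started at~$x$.
\end{enumerate}

Any change of time is allowed here, and in the free case convergence on bounded
time intervals is enough, because we only use (A2) as follows. Fix a closed
ball $B\subset D$. Let $\omega_n^x$ and $\omega^x$ be the laws of the first
point of $B$ visited from $x$ by the stopped walk and by $W$; their masses are
the probabilities of reaching~$B$. Almost surely, $W$ either enters the
interior of $B$ immediately after first touching it, or stays at positive
distance from~$B$. The first point visited in $B$ (or its absence) is a
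continuous function of the path at any such path. Hence
\begin{equation}\label{hit}
\omega_n^{x_n}\to\omega^x\quad\text{weakly, whenever }x_n\to x\in D\setminus B\,.
\end{equation}

Let $g_D$ be the Dirichlet Green function of $D$ in the wired case, and the
Neumann one (with Laplacian $\delta_w-1/|D|$) in the free case. The difference
$g_D-g$ is smooth on $D\times D$. For $w\in D$ and $b\in\R^d$, consider the
dipole potentials
\begin{equation}\label{phi}
\varphi=b\cdot\nabla_wg_D(\cdot,w)\,,\qquad
\varphi^0=b\cdot\nabla_wg(\cdot,w)\,.
\end{equation}
Their difference is harmonic on all of $D$, and $\varphi$ satisfies the
homogeneous boundary condition. If $B$ is centered at $w$, It\^o's formula and
optional stopping thus give
\begin{equation}\label{mart}
\varphi(x)=\int\varphi\,d\omega^x\,,\qquad x\in D\setminus B\,.
\end{equation}

\subsection{Convergence of increments}

\begin{proposition}\label{smooth}
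Under (A1), there are constants $C$ and $N$ with the following property. Let
$o\in\R^d$ and $nr\ge N$. Let $h$ be a function on the vertices of
$\G_\infty/n$ in $B(o,7r)$, with oscillation $M$, which is harmonic at those in
$B(o,6r)$. Then there is a harmonic function $\tilde h$ on the Euclidean ball
$B(o,r)$ such that
\[
|\nabla\tilde h|\le \frac{CM}{r}\ \text{ on this ball}\,,\qquad
|h-\tilde h|\le\frac{CM}{(nr)^2}\ \text{ at its vertices}\,.
\]
\end{proposition}

\begin{proof}
A dilation reduces us to $r=1$, with $nr$ in place of $n$. Write $B_t=B(o,t)$.
We may assume that $M>0$ and, after an affine change of values, that
$\min h=\gamma(5)$ and $\max h=\gamma(4)$.

Let $o'$ be a vertex nearest to $o$, and let $\Gamma=g_n(\cdot,o')$. If $N$ is
large enough, edges are shorter than $1$, and \eqref{gn} gives
$\Gamma<\gamma(5)$ on $B_7\setminus B_6$ and $\Gamma>\gamma(4)$ on
$B_3\setminus B_2$. Since $\Gamma$ is superharmonic, the last inequality holds
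on all of~$B_3$. Define
\[
s=\min(h,\Gamma)\ \text{ on }B_7\,,\qquad s=\Gamma\ \text{ elsewhere}\,,
\]
so that $s=h$ on $B_3$ and $s=\Gamma$ outside $B_6$.

The function $s$ is superharmonic. Indeed, if $s(x)=\Gamma(x)$, then
$\Delta s(x)\ge\Delta\Gamma(x)\ge0$, because $s\le\Gamma$ everywhere. Otherwise
$x\in B_6$ and $s(x)=h(x)$, and then $\Delta s(x)\ge\Delta h(x)=0$, because
$s\le h$ on~$B_7$.

Thus $p=n^{2-d}\Delta s$ is nonnegative, and it vanishes on $B_2$ and outside
$B_7$. The function $s-\Gamma$ has finite support and Laplacian
$n^{d-2}(p-\delta_{o'})$. Summing this Laplacian against $1$ and against
$g_n(x,\cdot)$, we find
\[
\sum_yp(y)=1\,,\qquad s(x)=\sum_yp(y)\,g_n(x,y)\,.
\]
Set $\tilde h(x)=\sum_yp(y)\,g(x,y)$. For $x\in B_1$, all the poles in this sum
satisfy $|x-y|\ge1$. So $\tilde h$ is harmonic on $B_1$, its gradient is at
most $|\gamma'(1)|$, and $h-\tilde h=s-\tilde h=O(n^{-2})$ at the vertices of
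$B_1$ by~\eqref{gn}.
\end{proof}

\begin{corollary}\label{cv}
Assume (A1) and let $\Omega\subset\R^d$ be open. For a sequence of reals
$n\to\infty$, let $h_n$ be functions on $\G_\infty/n$, or on translates of
these graphs. Suppose that on each compact subset of $\Omega$ they are, for $n$
large, defined, harmonic and uniformly bounded. Then a subsequence converges
locally uniformly to a harmonic function $h$ on $\Omega$, and along it
\[
dh_n(xy)=\nabla h(x)\cdot(y-x)+o(1/n)\,,
\]
uniformly over the edges $xy$ in any compact subset of $\Omega$.
\end{corollary}

\begin{proof}
If $\overline{B(o,7r)}\subset\Omega$, Proposition~\ref{smooth} gives
$h_n=\tilde h_n+O(n^{-2})$ at the vertices of $B(o,r)$, where the $\tilde h_n$
are uniformly bounded harmonic functions on that ball. A subsequence of these
converges locally uniformly, together with its gradients, to a harmonic
function~$h$. Along it,
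\[
dh_n(xy)=\tilde h_n(y)-\tilde h_n(x)+O(n^{-2})=\nabla h(x)\cdot(y-x)+o(1/n)\,.
\]
Cover $\Omega$ by countably many such balls and take a diagonal subsequence.
The limits agree on overlaps because the vertices become dense.
\end{proof}

\subsection{Dipoles and transfer current}

Let $e_n'$ be an edge of $\G_n$ from $w_n$ to $w_n'=w_n+b_n/n$, where
$w_n\to w\in D$ and $b_n\to b$. With $G$ denoting Green's function of $\G_n$,
the discrete counterparts of~\eqref{phi} are
\[
U_n=n^{d-1}\bigl(G(\cdot,w_n')-G(\cdot,w_n)\bigr)\,,\qquad
U_n^0=n\bigl(g_n(\cdot,w_n')-g_n(\cdot,w_n)\bigr)\,.
\]
By \eqref{gn}, $U_n^0\to\varphi^0$ locally uniformly on $\R^d\setminus\{w\}$.
Both functions have Laplacian $n^{d-1}(\delta_{w_n'}-\delta_{w_n})$, so
$H_n=U_n-U_n^0$ is harmonic on any compact subset of $D$ for $n$ large.

\begin{proposition}\label{dipole}
Under (A1) and (A2), there is a subsequence along which
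\[
dH_n(xy)=\nabla(\varphi-\varphi^0)(x)\cdot(y-x)+o(1/n)\,,
\]
uniformly over the edges $xy$ in any compact subset of $D$.
\end{proposition}

\begin{proof}
Write $B_t=B(w,t)$, fix $r$ with $\overline{B_{7r}}\subset D$, and let $n$ be
large. In the wired case, glue $\partial V_n$ into a single vertex. Since
Laplacians sum to zero, $U_n$ is harmonic at that vertex too. In the free case,
subtract from $U_n$ (and so from $H_n$) its value at some vertex outside $B_r$;
this changes no increment. Either way, $U_n$ is harmonic at all vertices except
$w_n$ and $w_n'$, and it vanishes somewhere outside~$B_r$.

We first bound $M_n=\osc(H_n;B_{7r})$. Fix $0<\rho<r/2$ with $4C\rho/r<1/4$. By
Proposition~\ref{smooth},
\[
\osc(H_n;B_{2\rho})\le CM_n\Bigl(\frac{4\rho}{r}+\frac{2}{(nr)^2}\Bigr)
\le\frac{M_n}4\,.
\]
By the maximum principle, and because $U_n^0=O(1)$ on $B_{7r}\setminus B_\rho$,
\begin{equation}\label{outside}
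\osc(U_n;V_n\setminus B_\rho)=\osc(U_n;B_{2\rho}\setminus B_\rho)
\le\frac{M_n}4+O(1)\,.
\end{equation}
The sets $B_{2\rho}$ and $B_{7r}\setminus B_\rho$ cover $B_{7r}$ and share a
vertex, so
\[
M_n\le\osc(H_n;B_{2\rho})+\osc(H_n;B_{7r}\setminus B_\rho)
\le\frac{M_n}2+O(1)\,.
\]
Therefore $M_n=O(1)$. Since $U_n$ has a zero outside $B_\rho$, \eqref{outside}
now shows that $U_n=O(1)$ on $V_n\setminus B_\rho$. It follows that $H_n=O(1)$
on each compact subset of~$D$.

Corollary~\ref{cv} provides a subsequence along which $H_n$ converges, with its
increments, to a harmonic function $H$ on $D$. It remains to see that the
harmonic function $f=H-(\varphi-\varphi^0)$ is constant. Let
$B=\overline{B_r}$ and take vertices $x_n\to x\in D\setminus B$. Optional
stopping gives
\[
U_n(x_n)=\int U_n\,d\omega_n^{x_n}\,.
\]
These measures are carried within $\ell/n$ of the sphere $\partial B$, near
which $U_n\to\varphi^0+H$ uniformly. We pass to the limit using~\eqref{hit} and
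subtract~\eqref{mart}, to get $f(x)=\int f\,d\omega^x$. Hence
$|f|\le\max_B|f|$ on all of $D$, and $f$ is constant by the strong maximum
principle.
\end{proof}

For a kernel $k$ which is smooth near $(z,w)$, we write
$dk|_{(z,w)}(a,b)=(a\cdot\nabla_z)(b\cdot\nabla_w)k(z,w)$.

\begin{theorem}\label{main}
Assume (A1) and (A2), with wired or free boundary conditions. Let $e_n$ and
$e_n'$ be edges of $\G_n$, going from $z_n$ to $z_n+a_n/n$ and from $w_n$ to
$w_n+b_n/n$. Suppose that $z_n$ and $w_n$ stay in a compact subset of $D$ and
that $n|z_n-w_n|\to\infty$. Then
\begin{equation}\label{result}
T(e_n,e_n')=c(e_n')\,n^{-d}
\Bigl(dg_D|_{(z_n,w_n)}(a_n,b_n)+o\bigl(|z_n-w_n|^{-d}\bigr)\Bigr)\,.
\end{equation}
In particular, if $(z_n,w_n,a_n,b_n)\to(z,w,a,b)$ with $z\ne w$, then
$n^dT(e_n,e_n')/c(e_n')$ converges to $dg_D|_{(z,w)}(a,b)$.
\end{theorem}

\begin{proof}
It suffices to find, in any subsequence, a further one along which
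\eqref{result} holds. We may thus suppose that $w_n\to w$ and $b_n\to b$.
By~\eqref{T},
\[
n^d\,T(e_n,e_n')/c(e_n')=n\,dH_n(e_n)+n\,dU_n^0(e_n)\,.
\]
Along a subsequence, the first term is $d(g_D-g)|_{(z_n,w_n)}(a_n,b_n)+o(1)$ by
Proposition~\ref{dipole}.

For the second term, put $t=|z_n-w_n|$ and $m=nt\to\infty$. The function
$\xi\mapsto t^{d-1}U_n^0(w_n+t\xi)$ lives on a translate of $\G_\infty/m$, and
is harmonic except at $0$ and $b_n/m$. By~\eqref{gn}, it equals
\[
m\bigl(g(\xi,b_n/m)-g(\xi,0)\bigr)+O(1/m)
=b\cdot\nabla_wg(\xi,0)+o(1)\,,
\]
locally uniformly on $\R^d\setminus\{0\}$. In these coordinates, $e_n$ goes
from the unit vector $\xi_n=(z_n-w_n)/t$ to $\xi_n+a_n/m$. Along a further
subsequence, Corollary~\ref{cv} and the homogeneity of $dg$ give
\[
n\,dU_n^0(e_n)=t^{-d}\bigl(dg|_{(\xi_n,0)}(a_n,b_n)+o(1)\bigr)
=dg|_{(z_n,w_n)}(a_n,b_n)+o(t^{-d})\,.
\]
Since $t$ is bounded, adding the two terms yields~\eqref{result}.
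\end{proof}

\begin{remark}
In~\cite{KW} the error term is written without the factor $c(e_n')$. That form
follows from~\eqref{result}, because (A1) forces $c(e_n')$ to be bounded when
$b_n\to b\ne0$. Indeed, let $uv$ be the edge of $\G_\infty$ corresponding to
$e_n'$, and let $k=G_0(\cdot,v)-G_0(\cdot,u)$. At vertices nearest to
$u\pm Lb_n/|b_n|$, we have $k=\pm|\gamma'(1)||b_n|L^{1-d}+O(L^{-d})$. Fixing
$L$ large, we see that $k$ takes values above $\eta$ and below $-\eta$, with
$\eta>0$ independent of~$n$. As $k$ vanishes at infinity, it is maximal at $v$
and minimal at $u$. Hence $1=\Delta k(v)\ge2\eta\,c(uv)$.
\end{remark}

\begin{remark}\label{unbounded}
The proofs use \eqref{hit} and \eqref{mart}, and never the boundedness of~$D$.
They apply unchanged to an unbounded domain, once infinity is counted as part
of the boundary. This means that $g_D$ is the Green function attached to $W$,
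which satisfies~\eqref{mart}, and that (A2) concerns whole trajectories when
$W$ is transient (the spherical metric is enough for~\eqref{hit}). For $D=\R^d$
we do not need (A2) at all: the function $f$ in the proof of
Proposition~\ref{dipole} is then bounded, since $U_n=O(1)$ outside $B_\rho$,
and so it is constant by Liouville's theorem.

The graphs $\G_n$ may also be infinite. Their transfer current is then the
limit of those obtained by wiring all vertices outside a large finite
set~\cite{BLPS}. The hitting distributions of these truncated graphs increase
to those of $\G_n$. Truncating each $\G_n$ far enough away therefore preserves
\eqref{hit} and changes $T(e_n,e_n')$ by less than $c(e_n')n^{-d-1}$, which
brings us back to finite graphs.
\end{remark}

\section{Questions}\label{q}

\begin{enumerate}
\item Proposition~\ref{smooth} is quantitative, whereas (A2) is not. What is
the true order of the error in~\eqref{result} for $\Z^d/n\cap D$ with free
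boundary conditions?

\item In a random environment one expects (A1) to fail, and the vectors $a_n$
and $b_n$ to be replaced by increments of harmonic coordinates. Can the
representation in the proof of Proposition~\ref{smooth} be combined with a
two-scale expansion of $G_0$ to give an equally short argument there?
\end{enumerate}

\end{document}
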